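\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\newcommand{\bbA}{\mathbb A}\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\NN}{\mathbb N}\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}\newcommand{\VV}{\mathbb V}
\newcommand{\Vd}{\mathbb V^{\otimes d}}\newcommand{\Sd}{\mathbb S_d}
\newcommand{\UU}{\mathbb U}\newcommand{\UUi}{\mathbb U^\imath}
\newcommand{\dUU}{\dot{\mathbb U}}\newcommand{\dUUi}{\dot{\mathbb U}^\imath}
\newcommand{\bU}{\mathbf U}\newcommand{\bUi}{\mathbf U^\imath}
\newcommand{\dKK}{\dot{\mathbb K}}
\newcommand{\Xit}{\widetilde\Xi}\newcommand{\Tht}{\widetilde\Theta}
\newcommand{\ro}{\operatorname{row}}\newcommand{\co}{\operatorname{col}}
\newcommand{\mat}{\operatorname{mat}}\newcommand{\pr}{\operatorname{pr}}
\newcommand{\mm}{\mathbf m}\newcommand{\dd}{\mathsf d}
\newcommand{\bi}{\mathbf i}\newcommand{\bj}{\mathbf j}
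\newcommand{\ld}{\lambda}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title[Schur algebras and QSPs with black nodes]
{Schur algebras and quantum symmetric pairs with black nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Beilinson--Lusztig--MacPherson construction to all quantum symmetric pairs of type AIII/AIV, with two parameters and any number of black nodes. The case without black nodes is due to Lai and Luo. We show that the Schur algebras of the quasi-permutation modules of type B stabilize, and that the limit is the integral form of the modified coideal subalgebra. All these algebras carry compatible canonical bases, for which no specialization of the parameters is needed. At each specialization $u=v^k$ the canonical bases stabilize to the $\imath$canonical basis of Bao and Wang. This answers a question of Shen and Wang.
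\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%=========================================================
\section{Introduction}

\subsection{Background}
Beilinson, Lusztig and MacPherson \cite{BLM90} found that the structure constants of the Schur algebras of type A depend on the degree in a polynomial way. From this they recovered the modified quantum group of $\mathfrak{gl}_N$, together with a canonical basis. For Schur algebras of type B/C the same procedure yields coideal subalgebras from the quantum symmetric pairs of Letzter and Kolb \cite{Le02,Ko14}, as Bao, Kujawa, Li and Wang showed \cite{BKLW18}. Starting from the duality of \cite{BWW18}, Lai and Luo \cite{LL21} carried the construction over to two parameters $u,v$, and obtained canonical bases after specializing along a weight function.

Their theorem has since been extended to affine type C with three parameters \cite{LY25}. Geometric models with unequal parameters have been given in equivariant K-theory \cite{LXY26} and through non-split groups \cite{LSY26}. All of these works concern Satake diagrams without black nodes.

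\begin{table}[h]
\caption{Stabilization constructions of type AIII}
\begin{tabular}{c|ccc}
 & finite, no black nodes & affine, no black nodes & finite, black nodes\\ \hline
equal parameters & \cite{BKLW18} & \cite{FL3W} & this paper\\
unequal parameters & \cite{LL21} & \cite{LY25} & this paper
\end{tabular}
\end{table}

\subsection{A new direction}
The general pair $(\UU,\UUi)$ of type AIII/AIV quantizes $(\mathfrak{gl}_{2r+m},\mathfrak{gl}_r\oplus\mathfrak{gl}_{r+m})$. With $n=r+m$ and $N=2r+m$, its diagram is
\[
\underset{1}{\circ}-\cdots-\underset{r}{\circ}-\underset{r+1}{\bullet}-\cdots-
\underset{n-1}{\bullet}-\underset{n}{\circ}-\cdots-\underset{N-1}{\circ}
\]
with the involution $i\mapsto N-i$. The cases $\imath$ and $\jmath$ of \cite{LL21} are $m=0$ and $m=1$.

For every $m$, Shen and Wang \cite{SW23} established a duality between $\UUi$ and the Hecke algebra $\HH$ of type $B_d$ on a tensor space $\Vd$. The Schur algebra $\Sd=\operatorname{End}_\HH(\Vd)$ is a close relative of the algebras of Dipper--James--Mathas and Du--Scott, and their basis theorems \cite{DJM98,DS00} apply to it. In \cite[\S1.6]{SW23}, Shen and Wang ask for a canonical basis of $\Sd$ and for its relation to the $\imath$canonical basis of Bao and Wang \cite{BW18}. We solve both problems, and we extend the stabilization theorem of Lai and Luo to all $m$.

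\subsection{Black nodes}
The earlier constructions begin with a basis of double coset sums and derive explicit multiplication formulas for it. For $m\ge2$ the stabilizers that occur are not parabolic subgroups, and even a generator of $\UUi$ can be spread over several double cosets (Example~\ref{ex}).

We therefore define the standard basis by duality. We select certain matrix coefficients $c_A$ on $\Sd$, show that all others are integral combinations of them, and take the dual basis. The $c_A$ are also coordinates on quantum $\mathfrak{gl}_N$ with respect to the basis of \cite{BLM90}, so they make sense when $A$ has negative diagonal entries. Stabilization is then inherited from type A. We do not need closed multiplication formulas, and we do not obtain any.

Several ideas are borrowed. Schur algebras of type B were studied through their coordinate coalgebras by Lai, Nakano and Xiang \cite{LNX22} for $m\le1$. Our choice of coefficients is guided by the degeneration of $\UUi$ to a parabolic subalgebra \cite{Le02,Ko14,BW18}. The comparison of canonical bases through a limit of bilinear forms follows McGerty \cite{Mc12} and Li--Wang \cite{LW18}.

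\subsection{Organization and main results}
Fix $r\ge1$ and $m\ge0$. Let $v$ be an indeterminate, and let $u$ be either a second indeterminate or an integer power of $v$. Set
\[
\bbA=\ZZ[u^{\pm1},v^{\pm1}],\qquad \FF=\QQ(u,v).
\]
Section~\ref{sec:mat} recalls the type A theory and introduces matrix sets $\Xi_d\subset\Xit$. Section~\ref{sec:schur} proves a straightening lemma for $\Sd$, and Section~\ref{sec:qsp} constructs a basis of $\UUi$ dual to the $c_A$. In Section~\ref{sec:stab} we deduce the first two main results.

\begin{thmA}[Theorems~\ref{thm:std} and \ref{thm:stab}]
The algebra $\Sd$ has a standard $\bbA$-basis $\{[A]_d\mid A\in\Xi_d\}$. In this basis, multiplication and the bar involution stabilize under arbitrary shifts of the diagonal. This defines an $\bbA$-algebra $\dKK$ with basis $\{[A]\mid A\in\Xit\}$.
\end{thmA}

\begin{thmB}[Theorem~\ref{thm:iso}]
There is an isomorphism of $\bbA$-algebras from $\dKK$ onto the integral form ${}_\bbA\dUUi$ of the modified coideal subalgebra. This integral form surjects onto every $\Sd$.
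\end{thmB}

The integral form is the one defined by Bao and Wang, without reference to Schur algebras. Integral bases of it that come from relative braid group symmetries are given in \cite{LYZ24}. Section~\ref{sec:cb} treats canonical bases.

\begin{thmC}[Theorem~\ref{thm:cb}]
Each total order on the group of monomials $u^av^b$ determines canonical $\bbA$-bases $\{\{A\}\}$ of $\dKK$ and $\{\{A\}_d\}$ of $\Sd$. So does each specialization along a weight function. The surjection $\dKK\to\Sd$ sends $\{A\}$ to $\{A\}_d$ if $A\in\Xi_d$, and to $0$ otherwise.
\end{thmC}

\begin{thmD}[Theorem~\ref{thm:comp}]
Let $u=v^k$ with $k\in\ZZ$, and let $\delta=\operatorname{diag}(2^r,1^m,0^r)$. For $A\in\Xit$ and $p\gg0$, the elements $\{A+p\delta\}$ and $\{A+p\delta\}_d$ are given by a single $\imath$canonical basis element of Bao and Wang, independent of $p$. Every $\imath$canonical basis element arises in this way.
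\end{thmD}

Here $d$ is the sum of the entries of $A+p\delta$. For $m\le1$ the algebras and bases in Theorems~A--C are those of \cite{LL21}; see Remark~\ref{rmk:LL}. The type A model for Theorem~D is \cite{SV00,Mc12}. For $m\le1$ and $u=v$ the limiting basis was constructed in \cite{LW18}.

%=========================================================
\section{Combinatorics on matrices}\label{sec:mat}

\subsection{Words and matrices}
Put $a^*=N+1-a$. Let $\Tht$ be the set of integer $N\times N$ matrices with nonnegative off-diagonal entries. Let $\Theta_d$ consist of those with all entries nonnegative and of sum $d$. For $M\in\Tht$ we write $\ro(M),\co(M)\in\ZZ^N$ for the row and column sums, $M^-,M^+$ for the strictly lower and upper triangular parts, and $M^*=(M_{a^*b^*})$. For $a>b$ set
\[
\sigma_{ab}(M)=\sum_{x\ge a,\,y\le b}M_{xy},\qquad
\sigma_{ba}(M)=\sum_{x\le b,\,y\ge a}M_{xy},\qquad
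h(M)=\sum_{i=1}^{N-1}\sigma_{i+1,i}(M).
\]
We write $M'\prec M$ if $\sigma_{ab}(M')\le\sigma_{ab}(M)$ for all $a\ne b$, with at least one strict inequality.

A \emph{word} is an element of $[1,N]^d$. Two words $f,g$ give a matrix $\mat(f,g)\in\Theta_d$, whose $(a,b)$-entry counts the $k$ with $f(k)=a$ and $g(k)=b$. For $\mu\in\NN^N$ let $g_\mu$ be the weakly decreasing word of content $\mu$. For $M\in\Theta_d$ with $\co(M)=\mu$, let $f_M$ be the word with $\mat(f_M,g_\mu)=M$ that is weakly increasing on each interval where $g_\mu$ is constant.

\subsection{The construction in type A}
Let $\UU$ be the quantum group of $\mathfrak{gl}_N$ over $\FF$, with the usual generators $E_i,F_i$ $(1\le i<N)$ and $D_a^{\pm1}$ $(1\le a\le N)$. We put $K_i=D_iD_{i+1}^{-1}$ and use the comultiplication
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad
\Delta(D_a)=D_a\otimes D_a.
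\]
Let $\VV$ be the free $\bbA$-module on $e_1,\dots,e_N$. Then $\FF\otimes\VV$ is the natural module, with $E_ie_{i+1}=e_i$, $F_ie_i=e_{i+1}$ and $D_ae_b=v^{\delta_{ab}}e_b$. Give $\Vd$ the bilinear form for which the vectors $e_f=e_{f(1)}\otimes\cdots\otimes e_{f(d)}$ are orthonormal. We abbreviate $e_\mu=e_{g_\mu}$.

For a strictly lower triangular $L\in\Tht$, define a monomial in divided powers by
\begin{equation}\label{eq:FL}
F^L=\prod_{b=1}^{N-1}\ \prod_{a=b+1}^{N}
\Big(F_{a-1}^{(L_{ab})}F_{a-2}^{(L_{ab})}\cdots F_b^{(L_{ab})}\Big),
\end{equation}
where $b$ and $a$ increase from left to right. It has total degree $h(L)$. For a strictly upper triangular $R$, let $E^R$ be obtained from $F^{R^*}$ by replacing each $F_i$ with $E_{N-i}$.

The modified algebra $\dUU$ has the standard basis of \cite{BLM90}, which we denote by $\langle M\rangle\in1_{\ro(M)}\dUU1_{\co(M)}$ for $M\in\Tht$. Its $\bbA$-span is Lusztig's integral form ${}_\bbA\dUU$. Define linear forms $c_M$ on $\UU$ by
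\[
x1_\mu=\sum_{\co(M)=\mu}c_M(x)\langle M\rangle\qquad(x\in\UU,\ \mu\in\ZZ^N).
\]

The following facts are known. Part (a) is the realization theorem \cite[\S5]{BLM90}. Part (b) says that $x$ acts on tensor space by the part of its expansion indexed by $\Theta_d$, where $\langle M\rangle$ acts as a double coset sum normalized at its longest element; see \cite{Du92} and \cite[Chapters~13--14]{DDPW08}. Part (c) is the triangular relation \cite[3.8--3.9, 4.6]{BLM90}, transported by the symmetry $M\mapsto M^*$. For (d), see \cite{Lu90} and \cite[Chapters~11 and 14]{DDPW08}.

\begin{prop}\label{prop:A}
Let $x\in\UU$.
\begin{enumerate}
\item[(a)] The matrices $M$ with $c_M(x)\ne0$ have only finitely many off-diagonal parts. For a fixed off-diagonal part, $c_M(x)$ is a Laurent polynomial over $\FF$ in $v^{M_{11}},\dots,v^{M_{NN}}$. If all $c_M(x)$ vanish, then $x=0$.
\item[(b)] If $M\in\Theta_d$, then $c_M(x)=(xe_{\co(M)},e_{f_M})$.
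\item[(c)] For $M\in\Tht$ we have $F^{M^-}E^{M^+}1_{\co(M)}\in\langle M\rangle+\sum_{M'\prec M}\bbA\langle M'\rangle$.
\item[(d)] The $F^L$ form a basis of $\UU^-$. The canonical basis of $\UU^-$ consists of elements $b^-_L\in F^L+\sum_{L'\prec L}\bbA F^{L'}$. The same holds for $\UU^+$, with elements $b_R^+$ and monomials $E^R$.
\end{enumerate}
\end{prop}

This allows us to pass from tensor space to matrices with negative entries.

\begin{lem}\label{lem:extra}
Let $x\in\UU$ and $M\in\Tht$.
\begin{enumerate}
\item[(a)] If $x$ annihilates $\Vd$ for all $d$, then $x=0$.
\item[(b)] If $x$ preserves the lattice $\Vd$ for all $d$, then $c_M(x)\in\bbA$.
\item[(c)] If the last $r$ columns of $M$ are zero and $i>n$, then $c_M(xF_i)=0$ and $c_M(xK_i^{-1})=c_M(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Proposition~\ref{prop:A}(a), the sequence $p\mapsto c_{M+pI}(x)$ on $\ZZ$ is killed by an operator $\prod_j(S-v^{k_j})$, where $S$ is the shift $p\mapsto p+1$. The constant term of this operator is a unit of $\bbA$. Hence each term of the sequence is an $\bbA$-combination of later terms. For $p\gg0$ the terms are matrix coefficients on tensor space. This gives (a) and (b).

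In (c) the second identity is clear. The first holds when $M\in\Theta_d$, because $F_ie_{\co(M)}=0$. It extends to all $M$ as in (c) by polynomiality in $v^{M_{11}},\dots,v^{M_{nn}}$.
\end{proof}

\subsection{The matrix set}
We call the letters in $[r+1,n]$ \emph{black}. Set
\begin{equation}\label{eq:Xi}
\Xit=\{A\in\Tht\mid A_{ab}=0\text{ if }b>n\text{ or }a\le r<b\},\qquad
\Xi_d=\Xit\cap\Theta_d.
\end{equation}
In blocks of sizes $r,m,r$, these are the matrices of shape
$\left(\begin{smallmatrix}*&0&0\\ *&*&0\\ *&*&0\end{smallmatrix}\right)$.
Let $\Xi^0\subset\Xit$ be the subset with zero diagonal.

We regard $\ZZ^n$ as a subgroup of $\ZZ^N$ by appending zeros, so that $\co(A)\in\ZZ^n$ for $A\in\Xit$. For $\nu\in\ZZ^n$ put $A+\nu=A+\operatorname{diag}(\nu)\in\Xit$. For $A\in\Xi^0$ and $\ld\in\ZZ^n$, let $A(\ld)\in\Xit$ be the matrix with off-diagonal part $A$ and column sum $\ld$. The \emph{folding} $\mu^\theta\in\ZZ^n$ of $\mu\in\ZZ^N$ is given by $\mu^\theta_a=\mu_a+\mu_{a^*}$ for $a\le r$, and $\mu_a^\theta=\mu_a$ for black $a$.

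For $A\in\Xit$ write $A^+=A^\circ+A^\bullet$, with $A^\circ$ supported on $[1,r]^2$ and $A^\bullet$ on $[r+1,n]^2$. Put
\[
L(A)=A^-+(A^\circ)^*.
\]
The two summands occupy the first $n$ and the last $r$ columns, respectively. Thus $A\mapsto(L(A),A^\bullet)$ is a bijection from $\Xi^0$ to the set of pairs $(L,R)$, where $L$ is strictly lower triangular, and $R$ is strictly upper triangular and supported on $[r+1,n]^2$.

Finally, we write $C<A$ if $h(C)<h(A)$ or $C\prec A$. This partial order depends only on off-diagonal parts, and it has no infinite descending chain.

%=========================================================
\section{Schur algebras}\label{sec:schur}

\subsection{Quasi-permutation modules}
The Hecke algebra $\HH$ over $\bbA$ has generators $H_0,\dots,H_{d-1}$. They satisfy the braid relations of type $B_d$, together with
\[
(H_0-u)(H_0+u^{-1})=0,\qquad (H_k-v)(H_k+v^{-1})=0\quad(k\ge1).
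\]
For $k\ge1$ let $fs_k$ be the word $f$ with its $k$th and $(k+1)$st letters exchanged. If $f(1)$ is not black, let $fs_0$ be $f$ with $f(1)$ replaced by $f(1)^*$. By \cite[Lemma~2.1]{SW23}, $\HH$ acts on $\Vd$ on the right by
\[
e_fH_k=\begin{cases}
e_{fs_k}&f(k)>f(k+1),\\
ve_f&f(k)=f(k+1),\\
e_{fs_k}+(v-v^{-1})e_f&f(k)<f(k+1),
\end{cases}
\qquad
e_fH_0=\begin{cases}
e_{fs_0}&f(1)\le r,\\
ue_f&f(1)\text{ black},\\
e_{fs_0}+(u-u^{-1})e_f&f(1)>n.
\end{cases}
\]
These operators are self-adjoint. We have $\Vd=\bigoplus_\ld e_\ld\HH$, where $\ld\in\NN^n$ has sum $d$. The summand $e_\ld\HH$ is spanned by the $e_f$ whose content folds to $\ld$. The \emph{Schur algebra} is
\[
\Sd=\operatorname{End}_\HH(\Vd).
\]

We call a map \emph{antilinear} if it inverts $u$ and $v$. There is a unique antilinear involution $\psi$ of $\Vd$ such that
\[
\psi(e_\ld)=e_\ld\quad(\ld\in\NN^n),\qquad \psi(yH_k)=\psi(y)H_k^{-1}\quad(k\ge0).
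\]
For $u\in v^\ZZ$ this is \cite[Theorem~A(1)]{SW23}. The identities to be checked are Laurent polynomial in $u$, so they also hold when $u$ is an indeterminate. The bar involution of $\Sd$ is $\overline\phi=\psi\phi\psi$.

\subsection{Straightening}
For $\phi\in\FF\otimes\Sd$ and $A\in\Xi_d$, put $c_A(\phi)=(\phi e_{\co(A)},e_{f_A})$. This notation agrees with Proposition~\ref{prop:A}(b).

\begin{lem}\label{lem:str}
Let $\phi\in\FF\otimes\Sd$. If $c_A(\phi)=0$ for all $A\in\Xi_d$, then $\phi=0$. If $c_A(\phi)\in\bbA$ for all $A\in\Xi_d$, then $\phi\in\Sd$.
\end{lem}

\begin{proof}
For $f\in[1,N]^d$ and $g\in[1,n]^d$, let $\chi_{f,g}$ be the linear form $\phi\mapsto(\phi e_g,e_f)$. Since the $e_\ld$ generate $\Vd$, it suffices to show that $\chi_{f,g}\in\sum_A\bbA c_A$. We use descending induction on
\[
\rho(f,g)=\sum_kf(k)\big(n+1-g(k)\big),
\]
which depends only on $\mat(f,g)$. Write $\sim$ for equality up to a unit of $\bbA$ and modulo the $\bbA$-span of the forms with larger $\rho$.

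We claim that $\chi_{fs_k,gs_k}\sim\chi_{f,g}$ for $k\ge1$. Suppose first that $g(k)=g(k+1)$. We may assume $f(k)>f(k+1)$, and then
$\chi_{fs_k,g}(\phi)=(\phi e_g,e_fH_k)=v\chi_{f,g}(\phi)$.
Otherwise we may assume $g(k)>g(k+1)$. Then $\chi_{fs_k,gs_k}(\phi)=(\phi e_g,e_{fs_k}H_k)$, so that
\[
\chi_{fs_k,gs_k}=\begin{cases}
\chi_{f,g}&f(k)<f(k+1),\\
v\chi_{f,g}&f(k)=f(k+1),\\
\chi_{f,g}+(v-v^{-1})\chi_{fs_k,g}&f(k)>f(k+1).
\end{cases}
\]
In the last case $\rho(fs_k,g)-\rho(f,g)=(f(k)-f(k+1))(g(k)-g(k+1))>0$. The claim follows.

If $A=\mat(f,g)$ lies in $\Xi_d$, the claim gives $\chi_{f,g}\sim c_A$. If not, then $f(k)\le r<g(k)$ for some $k$, and by the claim we may take $k=1$. Now $e_gH_0=ue_g$ and $e_fH_0=e_{fs_0}$. Hence $\chi_{f,g}=u^{-1}\chi_{fs_0,g}$, and $\rho(fs_0,g)>\rho(f,g)$.
\end{proof}

%=========================================================
\section{Quantum symmetric pairs}\label{sec:qsp}

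\subsection{The quantum symmetric pair $(\UU,\UUi)$}
The nodes $j$ with $r<j<n$ are black, and the other nodes are white. Let $w_\bullet$ be the longest element of the Weyl group of the black nodes, and let $T_\bullet=T''_{w_\bullet,1}$ be Lusztig's automorphism. Our convention is $T''_{i,1}(E_j)=E_iE_j-v^{-1}E_jE_i$ for $|i-j|=1$. Put
\[
B_j=F_j\quad(j\text{ black}),\qquad B_i=F_i+E_{N-i}K_i^{-1}\quad(i<r\text{ or }i>n).
\]
If $m\ge1$, put
\[
B_r=F_r+uT_\bullet(E_n)K_r^{-1},\qquad
B_n=F_n+(-1)^{m-1}v^mu^{-1}T_\bullet(E_r)K_n^{-1}.
\]
If $m=0$, so that $r=n$, put
\[
B_r=F_r+v^{-1}E_rK_r^{-1}+\kappa K_r^{-1},\qquad\kappa=\frac{u-u^{-1}}{v-v^{-1}}.
\]
Let $\dd_a=D_aD_{a^*}$ for $a\le r$ and $\dd_a=D_a$ for black $a$, and set $\UU^{\imath0}=\FF[\dd_1^{\pm1},\dots,\dd_n^{\pm1}]$. The algebra $\UUi\subset\UU$ is generated by $\UU^{\imath0}$, all the $B_i$, and the $E_j$ for black $j$.

Its $\mathfrak{sl}_N$-variant $\bUi$ is obtained by replacing $\UU^{\imath0}$ with the subalgebra $\bU^{\imath0}$ generated by the $K_j^{\pm1}$ ($j$ black) and the $K_iK_{N-i}^{-1}$ ($i$ white). Both $\UUi$ and $\bUi$ are right coideals of $\UU$.

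Let $B^L$ be obtained from \eqref{eq:FL} by replacing $F_i^{(l)}$ with $B_i^l/[l]!$. Set
\[
\mm_A=B^{L(A)}E^{A^\bullet}\qquad(A\in\Xit).
\]
By \cite[Proposition~6.2]{Ko14}, a family of monomials in the $B_i$ is a basis of $\bUi$ as a right module over the algebra generated by $\bU^{\imath0}$ and the black $E_j$, provided that the same monomials in the $F_i$ form a basis of $\UU^-$. Consequently
\begin{equation}\label{eq:Kolb}
\bUi=\bigoplus_{A\in\Xi^0}\mm_A\bU^{\imath0},\qquad
\UUi=\sum_{A\in\Xi^0}\mm_A\UU^{\imath0}.
\end{equation}

The next lemma is contained in \cite[Theorems~B and C]{SW23}. We give a proof because it depends on the normalizations above.

\begin{lem}\label{lem:comm}
The action of $\UUi$ on $\FF\otimes\Vd$ commutes with $\HH$. The $B_i$ and the black $E_j$ commute with $\psi$, and $\psi\dd_a\psi=\dd_a^{-1}$.
\end{lem}

\begin{proof}
All of $\UU$ commutes with $H_k$ for $k\ge1$. Since $\UUi$ is a right coideal, it suffices to treat $H_0$ for $d=1$. For $m\ge1$ the nonzero values of $B_r$ and $B_n$ on the basis are
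\[
B_re_r=e_{r+1},\qquad B_re_{n+1}=ue_{r+1},\qquad B_ne_n=e_{n+1}+u^{-1}e_r.
\]
For $m=0$, the element $B_r$ acts as $H_0+\kappa v^{-1}$ on $e_r,e_{r+1}$ and as $\kappa$ on the other $e_a$. These operators commute with $H_0$, and so do the remaining generators.

The assertion on $\dd_a$ holds because $\psi$ preserves $e_\ld\HH$. For another generator $x$ it suffices to show that $\psi$ fixes each $xe_\ld$. Let $V_0$ be the $\FF$-span of the $e_f$ with $f\in[1,n]^d$. On $V_0$ the map $\psi$ is the usual bar involution of type A, which commutes with $E_i$ and $F_i$ for $i<n$. We have $B_ie_\ld=F_ie_\ld$ for $i<n$, and $B_ie_\ld=E_{N-i}e_\ld$ for $i>n$. So only $x=B_n$ remains. Put $l=\ld_n$.

Let $m=0$. Then $B_ne_\ld=t_l$, where
$t_j=\kappa v^{-j}e_\ld+\sum_{s=1}^jv^{s-j}e_\ld H_0\cdots H_{s-1}$.
The vectors $t_0$ and $t_1$ are fixed by $\psi$. So is $t_l$, because $t_{j+1}=t_j(H_j+v^{-1})-t_{j-1}$ for $1\le j<l$.

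Let $m\ge1$. We first show that $B_ne_\ld$ is fixed by $\psi$ modulo $V_0$. This is clear if $l=0$. Otherwise write $g_\ld=(n,g')$ and put $y=e_{(n+1,g')}=e_{(r,g')}H_0$. We have $e_{(r,g')}=e_{\ld'}H_b\cdots H_1$, where $\ld'$ is the content of $(r,g')$ and $b$ is its number of black letters. Hence $\psi(e_{(r,g')})-e_{(r,g')}$ lies in $V_0$ and involves only words that begin with a black letter. It follows that $\psi(y)\equiv y$ modulo $V_0$. Moreover,
\[
B_ne_\ld\equiv y\sum_{s=1}^lv^{s-l}H_1\cdots H_{s-1}=\frac{1}{[l-1]!}\,yC\pmod{V_0},
\]
where $C$ is the bar-invariant symmetrizer in $H_1,\dots,H_{l-1}$. As $V_0C\subset V_0$, this vector is fixed modulo $V_0$.

Thus $\phi=\psi B_n\psi-B_n$ maps each $e_\ld$ into $V_0$. It also lowers the number of black letters by one. If $A\in\Xi_d$ and $f_A\in[1,n]^d$, then by \eqref{eq:Xi} the word $f_A$ has at least as many black letters as $g_{\co(A)}$. So all $c_A(\phi)$ vanish, and $\phi=0$ by Lemma~\ref{lem:str}.
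\end{proof}

We obtain algebra homomorphisms $\Phi_d:\UUi\to\FF\otimes\Sd$, with $c_A(\Phi_d(x))=c_A(x)$ for $A\in\Xi_d$.

\subsection{A standard basis in $\UUi$}

\begin{lem}\label{lem:tri}
Let $A,C\in\Xit$. If $C-A$ is diagonal, then $c_C(\mm_A)=1$. Otherwise $c_C(\mm_A)=0$ unless $C<A$.
\end{lem}

\begin{proof}
By \eqref{eq:FL} we have $\mm_A=B^{A^-}B^{(A^\circ)^*}E^{A^\bullet}$. The middle factor is a monomial in the $B_i=F_i+E_{N-i}K_i^{-1}$ with $i>n$. For such $i$, both $F_i$ and $K_i$ commute with all $E_j$ with $j<n$. We move them to the right and apply Lemma~\ref{lem:extra}(c). This gives
\[
c_C(\mm_A)=c_C(B^{A^-}E^{A^\circ}E^{A^\bullet})=c_C(B^{A^-}E^{A^+}).
\]
Since $B_i-F_i\in\UU^+\UU^0$ for all $i$, we have
\[
B^{A^-}E^{A^+}\in F^{A^-}E^{A^+}+\sum_{h(L)<h(A)}F^L\UU^+\UU^0.
\]
By Proposition~\ref{prop:A}(c) and (d), the form $c_C$ vanishes on $F^L\UU^+\UU^0$ unless $h(C)\le h(L)$. Applying Proposition~\ref{prop:A}(c) to the first term finishes the proof.
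\end{proof}

\begin{prop}\label{prop:X}
For each $A\in\Xi^0$ there is a unique $X_A\in\UUi$ such that
\[
c_{C(\ld)}(X_A)=\delta_{A,C}\qquad(C\in\Xi^0,\ \ld\in\ZZ^n).
\]
Both $\{X_A\}$ and $\{\mm_A\}$ are bases of the right $\UU^{\imath0}$-module $\UUi$, and $X_A\in\mm_A+\sum_{C<A}\mm_C\UU^{\imath0}$.
\end{prop}

\begin{proof}
Identify $\UU^{\imath0}$ with a ring of functions of $\ld\in\ZZ^n$, by $\dd_a\mapsto v^{\ld_a}$. By Proposition~\ref{prop:A}(a), the functions $\ld\mapsto c_{C(\ld)}(x)$ define a right $\UU^{\imath0}$-linear map
\[
\UUi\longrightarrow\bigoplus_{C\in\Xi^0}\UU^{\imath0}.
\]
By Lemma~\ref{lem:tri}, the images of the $\mm_A$ are unitriangular with respect to $<$. They form a basis, since $<$ has no infinite descending chain. The $\mm_A$ span $\UUi$ by \eqref{eq:Kolb}, so the map is bijective. The $X_A$ are the preimages of the coordinate vectors.
\end{proof}

For $m=1$ and $u=v$, a realization of $\UUi$ of this kind was given by Du and Wu \cite{DW22}. For $A\in\Xit$ we let $X_A$ be the element attached to the off-diagonal part of $A$.

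Define an antilinear involution of $\UUi$ by $\overline{\mm_A\prod_a\dd_a^{k_a}}=\mm_A\prod_a\dd_a^{-k_a}$. Lemma~\ref{lem:comm} gives
\begin{equation}\label{eq:bar}
\Phi_d(\overline x)=\overline{\Phi_d(x)}\qquad(x\in\UUi,\ d\ge0).
\end{equation}
By Lemma~\ref{lem:extra}(a), this involution is multiplicative. It is therefore the usual bar involution, which fixes the $B_i$ and the black $E_j$.

%=========================================================
\section{Stabilization algebra $\dKK$}\label{sec:stab}

\subsection{A standard basis in $\Sd$}
The modified algebra is formed as in \cite[\S23.1]{Lu93}:
\[
\dUUi=\bigoplus_{\ld\in\ZZ^n}\UUi1_\ld,\qquad
\UUi1_\ld=\UUi\Big/\sum_a\UUi(\dd_a-v^{\ld_a}).
\]
It inherits the bar involution. It also inherits the maps $\Phi_d$, where $1_\ld$ acts as the projection onto $e_\ld\HH$, or as $0$ if there is no such summand. Put
\[
[A]=X_A1_{\co(A)}\qquad(A\in\Xit).
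\]
By Proposition~\ref{prop:X}, the $[A]$ form an $\FF$-basis of $\dUUi$, and
\begin{equation}\label{eq:exp}
x1_\ld=\sum_{A\in\Xit,\ \co(A)=\ld}c_A(x)[A]\qquad(x\in\UUi).
\end{equation}
Since $c_A(\dd_ax)=v^{\ro(A)^\theta_a}c_A(x)$, we have $[A]\in1_{\ro(A)^\theta}\dUUi1_{\co(A)}$. Write $[A]_d=\Phi_d([A])$.

\begin{thm}\label{thm:std}
We have $[A]_d=0$ for $A\notin\Xi_d$. The $[A]_d$ with $A\in\Xi_d$ form an $\bbA$-basis of $\Sd$, dual to the forms $c_A$.
\end{thm}

\begin{proof}
For $C\in\Xi_d$ we have $c_C([A]_d)=\delta_{A,C}$. By Lemma~\ref{lem:str}, the element $[A]_d$ lies in $\Sd$, and it vanishes if $A\notin\Xi_d$. The same lemma gives $\phi=\sum_{A\in\Xi_d}c_A(\phi)[A]_d$ for each $\phi\in\Sd$.
\end{proof}

\begin{exa}\label{ex}
Let $r=1$, $m=2$ and $d=2$, so that the black letters are $2$ and $3$. For $A=\mat(42,32)$ we have
\[
[A]_2\,e_{32}=B_3e_{32}=e_{42}+u^{-1}e_{12}-u^{-1}(v-v^{-1})e_{21}.
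\]
The pairs $(42,32)$ and $(12,32)$ lie in one orbit of the Weyl group, while $(21,32)$ lies in another.
\end{exa}

\subsection{A BLM-type stabilization}
For $\nu\in\ZZ^n$ write $v^\nu=(v^{\nu_1},\dots,v^{\nu_n})$.

\begin{thm}\label{thm:stab}
Let $A,A'\in\Xit$ with $\co(A)=\ro(A')^\theta$. There are unique Laurent polynomials $\gamma_{A,A'}^C$ and $\tau_A^C$ in $\FF[\pi_1^{\pm1},\dots,\pi_n^{\pm1}]$, almost all zero, such that
\[
[A+\nu]_d\,[A'+\nu]_d=\sum_{C\in\Xit}\gamma_{A,A'}^C(v^\nu)\,[C+\nu]_d,\qquad
\overline{[A+\nu]_d}=\sum_{C\in\Xit}\tau_A^C(v^\nu)\,[C+\nu]_d
\]
for all $\nu\in\ZZ^n$ and all $d$. Their values at every $v^\nu$ lie in $\bbA$. The same identities hold in $\dUUi$, with the subscripts $d$ removed.
\end{thm}

\begin{proof}
By \eqref{eq:exp} we have, in $\dUUi$,
\[
[A+\nu][A'+\nu]=\sum_{\co(C)=\co(A')}c_{C+\nu}(X_AX_{A'})\,[C+\nu],\qquad
\overline{[A+\nu]}=\sum_{\co(C)=\co(A)}c_{C+\nu}(\overline{X_A})\,[C+\nu].
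\]
By Proposition~\ref{prop:A}(a), the coefficients are Laurent polynomials in $v^\nu$, and almost all of them are zero. Applying $\Phi_d$ gives the stated identities. Uniqueness follows from Theorem~\ref{thm:std} by taking all $\nu_a$ large.

By Lemma~\ref{lem:str}, each $X_A$ preserves all the lattices $\Vd$. Hence so does $X_AX_{A'}$, and so does $\overline{X_A}$ by \eqref{eq:bar}. Lemma~\ref{lem:extra}(b) now shows that the coefficients lie in $\bbA$.
\end{proof}

The polynomials $\gamma$ and $\tau$ are determined by the Schur algebras alone. The \emph{stabilization algebra} $\dKK$ is the free $\bbA$-module on symbols $[A]$, $A\in\Xit$, with
\[
[A][A']=\sum_C\gamma_{A,A'}^C(1,\dots,1)[C],\qquad
\overline{[A]}=\sum_C\tau_A^C(1,\dots,1)[C].
\]
The product is defined to be zero when $\co(A)\ne\ro(A')^\theta$.

\subsection{Isomorphism $\dKK\simeq{}_\bbA\dUUi$}
The algebra $\dUU$ is a left $\dUUi$-module. Here $x1_\ld\in\dUUi$ sends $1_\mu$ to $x1_\mu$ if $\mu^\theta=\ld$, and to $0$ otherwise. Following \cite{BW18}, let ${}_\bbA\dUUi$ be the subalgebra of those elements that preserve ${}_\bbA\dUU$.

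\begin{thm}\label{thm:iso}
The map $[A]\mapsto[A]$ is an isomorphism of $\bbA$-algebras $\dKK\to{}_\bbA\dUUi$ that commutes with the bar involutions. In particular, $\dKK$ is associative and $\FF\otimes\dKK\simeq\dUUi$. Each $\Phi_d$ restricts to a surjection ${}_\bbA\dUUi\to\Sd$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:stab} with $\nu=0$ identifies $\dKK$ with the $\bbA$-span of the $[A]$ in $\dUUi$. Since $X_A$ preserves all $\Vd$, Lemma~\ref{lem:extra}(b) gives $X_A1_\mu\in{}_\bbA\dUU$ for all $\mu\in\ZZ^N$. Hence $[A]\in{}_\bbA\dUUi$.

Conversely, let $x1_\ld\in{}_\bbA\dUUi$. Applying it to $1_\ld\in\dUU$ shows that $c_A(x)\in\bbA$ whenever $\co(A)=\ld$. So $x1_\ld\in\dKK$ by \eqref{eq:exp}. The last assertion follows from Theorem~\ref{thm:std}.
\end{proof}

\begin{cor}
Let $m\ge1$. The elements $\mm_A1_{\co(A)}$, for $A\in\Xit$, form a bar-invariant monomial $\bbA$-basis of $\dKK$.
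\end{cor}

\begin{proof}
For white $i$ the two summands of $B_i$ commute up to a factor $v^2$. By the quantum binomial theorem, $B_i^l/[l]!$ preserves $\Vd$. So $c_C(\mm_A)\in\bbA$ for all $C$. Now apply Lemma~\ref{lem:tri} and \eqref{eq:exp}.
\end{proof}

\begin{rmk}\label{rmk:LL}
Let $m\le1$. Then $e_\ld\HH$ is the permutation module $x_\ld\HH$ of \cite{LL21}, with $e_\ld$ the bar-invariant normalization of $x_\ld$. The matrices used there are the $A+A^*$, with $1$ added to the central entry; for $m=0$ one first inserts a zero middle row and column. A standard basis element of \cite{LL21} is a double coset sum normalized at its longest element, and this longest element corresponds to $f_A$. That basis is therefore dual to the $c_A$, and equals ours. Their stabilization is the restriction of Theorem~\ref{thm:stab} to $\nu\in\ZZ\cdot(2^r,1^m)$. So $\dKK$ is their $\dot{\mathbb K}^\imath_r$ for $m=0$, and their $\dot{\mathbb K}^\jmath_r$ for $m=1$.
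\end{rmk}

%=========================================================
\section{Canonical bases}\label{sec:cb}

\subsection{Canonical bases for $\dKK$ and $\Sd$}
We use Lusztig's setting of ordered groups \cite{Lu83}. Let $\Gamma$ be a totally ordered abelian group, written multiplicatively, with a homomorphism $\{u^av^b\}\to\Gamma$. Then $\ZZ[\Gamma]$ is an $\bbA$-algebra, with the involution that inverts $\Gamma$. Let $\ZZ[\Gamma]_-$ be the span of the elements smaller than $1$.

If $\Gamma$ is the group $\{u^av^b\}$ itself, with any total order, then $\ZZ[\Gamma]=\bbA$. If $\Gamma$ is infinite cyclic, we obtain the specializations along weight functions.

\begin{thm}\label{thm:cb}
\begin{enumerate}
\item[(a)] For each $A\in\Xit$ there is a unique bar-invariant element
\[
\{A\}\in[A]+\sum_C\ZZ[\Gamma]_-[C]
\]
of $\ZZ[\Gamma]\otimes_\bbA\dKK$. Only matrices $C<A$ occur in the sum, and the $\{A\}$ form a basis.
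\item[(b)] The same holds for $\ZZ[\Gamma]\otimes_\bbA\Sd$, with elements $\{A\}_d$ for $A\in\Xi_d$.
\item[(c)] We have $\Phi_d(\{A\})=\{A\}_d$ for $A\in\Xi_d$, and $\Phi_d(\{A\})=0$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
The $\mm_A$ are bar-invariant. So Proposition~\ref{prop:X} and Theorem~\ref{thm:stab} give
\begin{equation}\label{eq:unitri}
\overline{[A]}\in[A]+\sum_{C<A}\bbA[C].
\end{equation}
The same relation holds in $\Sd$. By looking at a maximal term we obtain, in both algebras:
\begin{equation}\label{eq:zero}
\text{a bar-invariant element with all coefficients in $\ZZ[\Gamma]_-$ is zero.}
\end{equation}
This proves uniqueness.

The sums in \eqref{eq:unitri} are finite, and $<$ has no infinite descending chain. By K\"onig's lemma, $[A]$ lies in the bar-stable span of finitely many $[C]$, each with $C=A$ or $C<A$. The construction of \cite[Lemma~24.2.1]{Lu93} now produces $\{A\}$. It uses only that each $z\in\ZZ[\Gamma]$ with $\overline z=-z$ equals $y-\overline y$ for some $y\in\ZZ[\Gamma]_-$. This proves (a). Parts (b) and (c) follow by applying $\Phi_d$ and using Theorem~\ref{thm:std} and \eqref{eq:zero}.
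\end{proof}

\subsection{The $\imath$canonical basis}
From now on $u=v^k$, so that $\bbA=\ZZ[v^{\pm1}]$. We take $\Gamma=v^\ZZ$ with $v>1$. The parameters of $\bUi$ are then of the kind allowed in \cite{BW18}.

Let $\varpi_i$ be the fundamental weights of $\mathfrak{sl}_N$. Put $\delta=(2^r,1^m)\in\ZZ^n$, which is $\varpi_r+\varpi_n$ as a weight of $\mathfrak{sl}_N$. Folding identifies the group of $\imath$weights of $\bUi$ with $\ZZ^n/\ZZ\delta$. Fix $\ld\in\ZZ^n$, let $\zeta$ be its class, and write $\ld_p=\ld+p\delta$. By \eqref{eq:Kolb}, the $\mm_A1_\zeta$ with $A\in\Xi^0$ form a basis of $\dot\bU^\imath1_\zeta$.

For a dominant weight $\beta=\sum_i\beta_i\varpi_i$, let $V(\beta)$ be the simple module with highest weight vector $\eta_\beta$. Put
\[
\xi_{\alpha,\beta}=\eta_{w_\bullet\alpha}\otimes\eta_\beta\in V(\alpha)\otimes V(\beta),
\]
where $\eta_{w_\bullet\alpha}$ is the extremal canonical basis vector. We always assume that $w_\bullet\alpha+\beta$ has class $\zeta$. There are such pairs with all $\alpha_i$ and $\beta_i$ arbitrarily large.

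Let $\wp$ be the anti-involution with $\wp(E_i)=v^{-1}F_iK_i$, $\wp(F_i)=v^{-1}E_iK_i^{-1}$ and $\wp(K_i)=K_i$. The form on $\Vd$ is contravariant for $\wp$. So is the standard form on $V(\beta)$, and so are tensor products of these forms. We use the following results of Bao and Wang \cite[Proposition~B, Theorems~E and G, Theorem~6.17]{BW18}.
\begin{enumerate}
\item[(I1)] $\wp(\bUi)=\bUi$.
\item[(I2)] The $\imath$canonical basis of $\dot\bU^\imath1_\zeta$ is indexed by the pairs $(b^+_{A^\bullet},b^-_{L(A)})$ with $A\in\Xi^0$. We write its elements as $b_A1_\zeta$, with $b_A\in\sum_C\FF\mm_C$. They are bar-invariant, and they preserve Lusztig's integral form.
\item[(I3)] Let $\dot b=b^+_{A^\bullet}\diamondsuit b^-_{L(A)}$ be Lusztig's canonical basis element at the weight $w_\bullet\alpha+\beta$. For $\alpha,\beta\gg0$, the vector $\dot b\,\xi_{\alpha,\beta}$ lies in the canonical basis of $V(\alpha)\otimes V(\beta)$. The difference $b_A\xi_{\alpha,\beta}-\dot b\,\xi_{\alpha,\beta}$ is a $v^{-1}\ZZ[v^{-1}]$-combination of canonical basis vectors of higher weight.
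\end{enumerate}
The canonical basis of $V(\alpha)\otimes V(\beta)$ is almost orthonormal \cite[19.3.3, 27.3.2]{Lu93}. So (I3) gives
\begin{equation}\label{eq:norm}
(b_A\xi_{\alpha,\beta},b_A\xi_{\alpha,\beta})\in1+v^{-1}\ZZ[v^{-1}]\qquad(\alpha,\beta\gg0).
\end{equation}

Grade $\UU$ by giving $F_i$ degree $1$ and $E_i$ degree $-1$ for white $i$, and all other generators degree $0$. The top component of $\mm_A$ is $F^{L(A)}E^{A^\bullet}$; let $w(A)$ be its degree. Write $C\lhd A$ if $(w(C),h(L(C)))$ is lexicographically smaller than $(w(A),h(L(A)))$, or if $L(C)+C^\bullet\prec L(A)+A^\bullet$. This is a partial order on $\Xi^0$ with no infinite descending chain.

\begin{lem}\label{lem:lead}
We have $b_A\in\mm_A+\sum_{C\lhd A}\FF\mm_C$.
\end{lem}

\begin{proof}
Grade $V(\alpha)\otimes V(\beta)$ compatibly, with $\xi=\xi_{\alpha,\beta}$ in degree $0$. All degrees are then nonnegative. The weights occurring in $b_A\xi$ have the same class, and a nonzero sum of black simple roots has nonzero class. So by (I3) the top component of $b_A\xi$ is $\dot b\,\xi$.

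By \cite[Theorem~25.2.1]{Lu93}, the element $\dot b$ differs from $b^-_{L(A)}b^+_{A^\bullet}$ by terms $F^LE^R$ of the same weight with $h(L)<h(L(A))$. A term that involves a white $E_i$ kills $\xi$. Proposition~\ref{prop:A}(d) now gives
\[
\dot b\,\xi\in F^{L(A)}E^{A^\bullet}\xi+\sum_{C\lhd A,\ w(C)=w(A)}\FF\,F^{L(C)}E^{C^\bullet}\xi,
\]
where $C$ runs over a finite set independent of $\alpha$ and $\beta$.

The vector $F^{L(C)}E^{C^\bullet}\xi$ equals $E^{C^\bullet}\eta_{w_\bullet\alpha}\otimes F^{L(C)}\eta_\beta$ plus terms whose second factor has higher weight. Hence any finitely many of these vectors are linearly independent for $\alpha,\beta\gg0$. The lemma follows by expanding $b_A$ in the $\mm_C$ and comparing top components.
\end{proof}

\subsection{A limit of bilinear forms}
Limits are taken in $\QQ((v^{-1}))$. A family is \emph{bounded} if its degrees in $v$ are bounded above. For a sequence $\bi$ of nodes we write $E_\bi,F_\bi,B_\bi$ for the corresponding products.

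\begin{prop}\label{prop:lim}
For $x\in\bUi$ we have
\[
\lim_{p\to\infty}(xe_{\ld_p},e_{\ld_p})=
\lim_{\alpha,\beta\to\infty}\ \lim_{p\to\infty}
(x\xi_{\alpha,\beta+p\delta},\xi_{\alpha,\beta+p\delta}).
\]
\end{prop}

\begin{proof}
Let $y_p$ denote either $e_{\ld_p}$ or $\xi_{\alpha,\beta+p\delta}$.

\emph{Step 1. Projection to a Levi subalgebra.}
Let $|\bi|$ be the number of terms of $\bi$ that lie in $\{r,n\}$. Put $Y=K_r^{-1}$. Let $G$ be the group generated by $K_rK_n^{-1}$ and the $K_i$ with $i\ne r,n$. The eigenvalues of $G$ on $y_p$ do not depend on $p$, while the eigenvalue of $Y$ tends to $0$. Let $\mathcal R$ be the span of the monomials
\begin{equation}\label{eq:mono}
F_\bi\,K\,E_\bj\,Y^s\qquad(K\in G,\ s\ge|\bj|).
\end{equation}
A commutator $[E_i,F_i]$ with $i\in\{r,n\}$ lowers $|\bj|$ by one and lowers $s$ by at most one. So $\mathcal R$ is an algebra. It contains the generators of $\bUi$. By the triangular decomposition, $\mathcal R=\mathcal L\oplus\mathcal N$, where $\mathcal L$ is spanned by the monomials with $|\bi|+s=0$ and $\mathcal N$ by the others. Let $\pr:\mathcal R\to\mathcal L$ be the projection.

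Let $z$ be the monomial \eqref{eq:mono}, and let $\bi'$ be the reverse of $\bi$. By contravariance, $(zy_p,y_p)$ is the product of a constant, the eigenvalue of $Y^{|\bi|+s}$ on $y_p$, and $(E_\bj y_p,E_{\bi'}y_p)$. We claim that the last factor is bounded in $p$. For $y_p=\xi_{\alpha,\beta+p\delta}$ it does not depend on $p$. For $y_p=e_{\ld_p}$, consider a word obtained from a weakly decreasing word by $l$ applications of the $E$'s. In it, each letter $i+1$ is preceded by at most $l$ letters $i$. So $E_i$ acts on this word with coefficients of degree at most $l$, which proves the claim.

Hence $(zy_p,y_p)\to0$ for $z\in\mathcal N$, and we may replace $x$ by $\pr(x)$.

\emph{Step 2. The element $\pr(x)$ lies in $\bUi$.}
The second tensor factors of the coproduct of \eqref{eq:mono} are multiples of monomials $F_{\bi_2}K'E_{\bj_2}Y^{s+|\bi|-|\bi_2|}$. Here $K'\in G$, and $\bi_2,\bj_2$ are subsequences of $\bi,\bj$. Thus $\Delta(\mathcal N)\subset\UU\otimes\mathcal N$, while $\Delta(\mathcal L)\subset\mathcal L\otimes\mathcal L$.

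Let $\varepsilon$ be the counit, and let $\chi$ be any linear form on $\UU$ that extends $\varepsilon\circ\pr$. Then $\pr=(1\otimes\chi)\Delta$ on $\mathcal R$. Since $\bUi$ is a right coideal, $\pr(x)\in\bUi$. So we may assume $x\in\bUi\cap\mathcal L$.

\emph{Step 3. Reduction to $\UU^-$.}
Expand $x$ by \eqref{eq:Kolb}. Its top component lies in $\mathcal L$. Hence the $\mm_A$ of top degree in this expansion involve neither $B_r$ nor $B_n$, and they lie in $\mathcal L$. Subtracting these terms and repeating, we see that no term of the expansion involves $B_r$ or $B_n$.

Put $J=[1,n-1]\setminus\{r\}$. For $i,j<r$ a direct computation gives
\[
\wp(B_i)=v^{-1}B_{N-i}K_{N-i}K_i^{-1},\qquad
[B_{N-i},B_j]=\delta_{ij}\frac{K_iK_{N-i}^{-1}-K_i^{-1}K_{N-i}}{v-v^{-1}}.
\]
Moreover $B_i$ and $B_{N-i}$ commute with the black $E_j$ and $F_j$. It follows that $x$ is a sum of elements $\wp(B_\bj)B_\bi z$, where $\bi,\bj$ are sequences in $J$ and $z\in\bU^{\imath0}$.

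The element $z$ acts on $y_p$ by a scalar that depends only on $\zeta$. Also $B_\bi y_p=F_\bi y_p$, because the $E_i$ with $i>n$ kill $y_p$ and commute with the $F_j$ for $j\in J$. It remains to compare the limits of $(F_\bi y_p,F_\bj y_p)$.

\emph{Step 4. The two limits.}
For a highest weight vector $\eta_\beta$, the value $(F_\bi\eta_\beta,F_\bj\eta_\beta)$ is a polynomial over $\FF$ in the $v^{-2\beta_i}$ with $i\in J$. This follows by induction from $[E_i,F_i]K_i^{-1}=(1-K_i^{-2})/(v-v^{-1})$. So it is bounded over all dominant $\beta$. It tends to its constant term $P_{\bi\bj}$ when $\beta_i\to\infty$ for all $i\in J$. We show that both limits equal $P_{\bi\bj}$.

Expand $(F_\bi\xi_{\alpha,\beta+p\delta},F_\bj\xi_{\alpha,\beta+p\delta})$ by the coproduct. The result does not depend on $p$. The pairings in the first tensor factor are bounded. Indeed, $\eta_{w_\bullet\alpha}$ is a highest weight vector for the nodes $i<r$, and it is killed by the black $F_j$, which commute with the $F_i$ for $i<r$. A term in which some $F_i$ acts on the first factor carries a factor $v^{-\beta_i}$, so it tends to $0$. The remaining term tends to $P_{\bi\bj}$.

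For the other limit write $\ld_p=(l_1,\dots,l_n)$, so that all $l_a\to\infty$. Compare
\[
e_{\ld_p}=e_n^{\otimes l_n}\otimes\cdots\otimes e_1^{\otimes l_1}
\qquad\text{with}\qquad
\eta=\eta_{l_n\varpi_n}\otimes\cdots\otimes\eta_{l_1\varpi_1}.
\]
The vector $\eta$ is a highest weight vector of norm one, so $(F_\bi\eta,F_\bj\eta)\to P_{\bi\bj}$. Label the tensor factors $n,\dots,1$ and expand both pairings by the coproduct. When $F_i$ acts on the factor $a$, the element $K_i^{-1}$ acts on the factors $a'<a$.

Consider a term in which some $F_i$ acts on a factor $a>i$. For $e_{\ld_p}$ this term is zero. For $\eta$ it is $v^{-l_i}$ times a bounded quantity, so it tends to $0$.

In every other term, only the $F_i$ with $i\ge a$ and the $K_i^{-1}$ with $i>a$ act on the factor $a$. For the nodes $i\ge a$, the vectors $e_a^{\otimes l_a}$ and $\eta_{l_a\varpi_a}$ are highest weight vectors of the same weight and of norm one. So these terms agree for $e_{\ld_p}$ and $\eta$. Therefore $(F_\bi e_{\ld_p},F_\bj e_{\ld_p})\to P_{\bi\bj}$.
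\end{proof}

\subsection{Comparison of the canonical bases}

\begin{thm}\label{thm:comp}
Let $u=v^k$, $A\in\Xi^0$ and $\ld\in\ZZ^n$. Then
\[
\{A(\ld)+p\delta\}=b_A1_{\ld+p\delta}\qquad\text{for all }p\gg0.
\]
Consequently, for $p\gg0$ the $\imath$canonical basis element $b_A1_\zeta$ acts on $e_{\ld+p\delta}\HH$ as the canonical basis element $\{A(\ld)+p\delta\}_d$ of the Schur algebra.
\end{thm}

\begin{proof}
By (I1), Proposition~\ref{prop:lim} applies to $x=\wp(b_A)b_A$. Together with \eqref{eq:norm}, it gives
\[
(b_Ae_{\ld_p},b_Ae_{\ld_p})\in1+v^{-1}\QQ[[v^{-1}]]\qquad(p\gg0).
\]
By (I2), the coordinates of $b_Ae_{\ld_p}$ in the orthonormal basis $\{e_f\}$ lie in $\ZZ[v^{\pm1}]$. Leading terms cannot cancel in a sum of squares. Hence one coordinate lies in $\pm1+v^{-1}\ZZ[v^{-1}]$, and all the others lie in $v^{-1}\ZZ[v^{-1}]$.

By Proposition~\ref{prop:A}(a), the expansions \eqref{eq:exp} of the elements $b_A1_{\ld_p}$ involve only finitely many off-diagonal parts. So for $p\gg0$ all matrices that occur have nonnegative entries. By Proposition~\ref{prop:A}(b), their coefficients are coordinates of $b_Ae_{\ld_p}$ at distinct words. The element $b_A1_{\ld_p}$ is nonzero and bar-invariant, so by \eqref{eq:zero} the exceptional coordinate is among these coefficients. Theorem~\ref{thm:cb}(a) gives
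\[
b_A1_{\ld_p}=\epsilon\,\{C(\ld_p)\}
\]
for some $\epsilon=\pm1$ and $C\in\Xi^0$, which may depend on $p$.

We show by induction along $\lhd$ that $C=A$ and $\epsilon=1$ for $p\gg0$. By Proposition~\ref{prop:X} and Theorem~\ref{thm:cb}(a),
\[
\{C(\ld_p)\}\in\mm_C1_{\ld_p}+\sum_{C'<C}\FF\,\mm_{C'}1_{\ld_p}.
\]
So $\mm_C$ has coefficient $\epsilon$ in $b_A$. By Lemma~\ref{lem:lead}, either $C=A$ and $\epsilon=1$, or $C$ is one of the finitely many matrices $C\lhd A$ that occur in $b_A$. In the second case the induction hypothesis gives $\{C(\ld_p)\}=b_C1_{\ld_p}$ once $p$ is large. Then $b_A=\pm b_C$, which is impossible.

Since $A(\ld_p)=A(\ld)+p\delta$, this proves the first assertion. The second follows from Theorem~\ref{thm:cb}(c).
\end{proof}

%=========================================================
\end{document}
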